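\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Constr}[Thm]{Construction}
\newtheorem*{NotIntro}{Notation}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\orth}{\mathbb{R}^d_{\geq 0}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NP}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The polyhedral characterization of quasi-ordinary singularities]{A short proof of the polyhedral characterization of quasi-ordinary singularities}
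\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourtada and Schober attached to an irreducible Weierstrass polynomial $f\in K[[\x]][z]$ an invariant built from weighted characteristic polyhedra, and proved that $f$ is quasi-ordinary exactly when the invariant ends with $\infty$. We derive both implications from one substitution $z=\xi(T)$, which turns the auxiliary variables of their construction into monomials times units. The implication that they obtain from overweight deformations becomes an application of the chain rule. The other one uses the Abhyankar--Jung theorem, but neither characteristic exponents nor the theory of semi-roots. The proof covers all the choices allowed in the construction.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic zero, $A=K[[\x]]$ with $\x=(x_1,\ldots,x_d)$, and $f\in A[z]$ is an irreducible Weierstrass polynomial of degree $n$. One calls $f$ quasi-ordinary if, in suitable coordinates of $A$, its discriminant is a monomial times a unit. The roots of $f$ are then fractional power series, by the theorem of Jung and Abhyankar \cite{J}, \cite{Ab}, and the classical invariants of the singularity are defined through these series.

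Mourtada and Schober \cite{MS} showed how to recognize quasi-ordinary polynomials without knowing the roots. They start from Hironaka's characteristic polyhedron of $f$. If it has a single vertex $v_1$, the initial form of $f$ is a power of a binomial. They take this binomial as a new variable, give the old variable the weight $v_1$, and form a weighted polyhedron. Iteration produces a string
\[
\kappa(f;\x;z)=(v_1;\ldots;v_g;\ast),\qquad \ast\in\{\infty,-1\},
\]
where $\infty$ records that the process has reached an empty polyhedron (see Construction \ref{constr}). Our purpose is to give a simpler proof of their main result \cite[Theorem 3.14]{MS}.

\begin{ThmIntro}[Mourtada--Schober]
An irreducible Weierstrass polynomial $f$ is quasi-ordinary if and only if $\kappa(f;\x;z)$ ends with $\infty$.
\end{ThmIntro}

For quasi-ordinary $f$, the proof in \cite{MS} reads $\kappa$ off Gonz\'alez P\'erez's expansion of $f$ in its approximate roots \cite[Lemma 35]{GP1}, which rests on the theory of characteristic exponents and of the semigroup. For the converse, the hypersurface is viewed as an overweight deformation of a toric variety. A parametrization of that variety is lifted coefficient by coefficient, and the dependence of the coefficients on roots of unity is followed until all differences of roots are known. An alternative for the converse, suggested by the referee \cite[Remark 4.6]{MS}, relies on the toric resolution theory of \cite{GP1}. The later note \cite{MS2} recalls the theorem without reproving it, and we know of no other proof.

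Our proof rests on one observation, Proposition \ref{chart}. After $t$ cycles there is a substitution $z=\xi(T)\in K[[\x^{1/n},T]]$, which we call a chart, under which the earlier variables become monomials in $\x$ times units and the current variable becomes $\x^{\beta}T$, where $\beta=n_tv_t$. If $\kappa$ ends with $\infty$, the last variable is $f$ itself. Then
\[
f(\xi(T))=\x^\beta T,\qquad\text{and therefore}\qquad f'(\xi(0))\,\xi'(0)=\x^\beta .
\]
So $\xi(0)$ is a root at which $f'$ divides a monomial, and $f$ is quasi-ordinary. No coefficient of a root has to be computed. In the other direction, the chart identifies the weighted polyhedron with the Newton polyhedron of one fractional power series. A second vertex would prevent a difference of two conjugates of this series from being a monomial times a unit. Apart from textbook facts on power series, the only result we quote is the Abhyankar--Jung theorem, and it is used once.

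The ingredients have a history. A chart is a composition of Newton maps and changes of the variable $T$. Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite{ACLM} characterized quasi-ordinary polynomials by Newton maps, and they too follow $\partial f/\partial z$ through these maps by the chain rule. Mourtada and Schober remark at the end of \cite{MS} that a comparison with that work might give another proof. We take up the idea of using Newton maps, but we need neither Newton trees nor the results of \cite{ACLM}. That semi-roots become monomials in suitable charts is familiar from toric resolution \cite{GP1}. For plane curves it is used in \cite{GP3} and \cite{PW} to interpret Abhyankar's generalized Newton polygons. The Tschirnhaus iteration in Lemma \ref{approx} is that of Abhyankar and Moh \cite{AM}. Related irreducibility criteria are given in \cite{As} and \cite{GH}.

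Section 1 collects what we need about roots, and Section 2 recalls the invariant. In Section 3 we construct the charts and treat quasi-ordinary polynomials. Section 4 proves the converse and can be read directly after Proposition \ref{chart}.

\begin{NotIntro}
For $v,v'\in\IR^d$ we write $v\geq v'$ if $v-v'\in\orth$, and $v>v'$ if moreover $v\neq v'$. The set of indices of the nonzero entries of $v$ is $I(v)$. We write $P\sim Q$ if $P$ is $Q$ times a unit. The Newton polyhedron $\NP(P)$ of a series is the convex hull of its exponents plus the positive orthant. Once positive real orders are assigned to the variables, $\ord P$ is the least order of a term of $P$, and $\ini P$ is the sum of the terms of that order. Recall that $\ini(PQ)=\ini P\cdot\ini Q$ and $\NP(PQ)=\NP(P)+\NP(Q)$.
\end{NotIntro}

\section{Quasi-ordinary polynomials}

By \emph{coordinates} we mean a regular system of parameters of $A$.

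\begin{Def}
The polynomial $f$ is \emph{quasi-ordinary in the coordinates $\x$} if $\disc_z f\sim\x^\delta$ for some $\delta\in\IZ^d_{\geq0}$. It is \emph{quasi-ordinary} if this holds in some coordinates.
\end{Def}

The construction of $\kappa$ may change coordinates, so it detects the second property; compare \cite[Example 3.15]{MS}. We also prove the version in fixed coordinates.

Let $R=K[[x_1^{1/n},\ldots,x_d^{1/n}]]$, with maximal ideal $\mm$. This ring is factorial, hence normal, and every divisor of a monomial is a monomial times a unit. The group $G=\mu_n^d$ acts on $R$ by multiplying the $x_i^{1/n}$ by roots of unity, and its ring of invariants is $A$.

\begin{Lem}\label{conj}
If $f$ has a root $\zeta\in R$, then every root of $f$ is of the form $\sigma\zeta$ with $\sigma\in G$.
\end{Lem}

\begin{proof}
By Gauss's lemma, $f$ is the minimal polynomial of $\zeta$ over the fraction field of $A$. So it divides $\prod_{\sigma\in G}(z-\sigma\zeta)\in A[z]$.
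\end{proof}

\begin{Thm}[Abhyankar--Jung \cite{J}, \cite{Ab}; see also \cite{PR}]\label{AJ}
If the irreducible Weierstrass polynomial $f$ of degree $n$ is quasi-ordinary in the coordinates $\x$, then its roots lie in $R$.
\end{Thm}

The theorem is often stated with an unspecified denominator $m$. One can take $m=n$, because the abelian group $\mu_m^d$ acts transitively on the roots, hence through a quotient of order $n$.

\section{Weighted polyhedra and the invariant}

We recall \cite[Construction 3.5]{MS}. Each variable introduced there is a polynomial in $z$, so we can stay inside $A[z]$. After $t\geq0$ cycles one has the following data.
\begin{itemize}
\item Vectors $v_1,\ldots,v_t\in\IQ^d_{\geq0}$. They define lattices $M_j=\IZ^d+\IZ v_1+\cdots+\IZ v_j$ and indices $n_j=[M_j:M_{j-1}]$. The product $N=n_1\cdots n_t$ divides $n$, so $M_t\subseteq\frac1n\IZ^d$.
\item Monic polynomials $u_0,\ldots,u_{t-1},z_t\in A[z]$, with $\deg u_j=n_1\cdots n_j$ and $\deg z_t=N$.
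\item Constants $c_0,\ldots,c_{t-1}\in K^\times$.
\end{itemize}
We put
\[
e=n/N,\qquad \beta=n_tv_t .
\]
For $t=0$ the data are $z_0=z$, $N=1$, $e=n$ and $\beta=0$.

A monomial $\x^\alpha\uu^b=\x^\alpha u_0^{b_0}\cdots u_{t-1}^{b_{t-1}}$ has the \emph{weight} $W(\x^\alpha\uu^b)=\alpha+\sum_j b_jv_{j+1}$. It is \emph{reduced} if $0\leq b_j<n_{j+1}$ for all $j$. Distinct reduced monomials have distinct weights, because $n_{j+1}$ is the order of $v_{j+1}$ modulo $M_j$. The reduced $\uu^b$ are monic of degrees $0,1,\ldots,N-1$. Hence a polynomial $a\in A[z]$ of degree less than $N$ has a unique reduced expansion, to which we attach a series:
\begin{equation}\label{tilde}
a=\sum_b a_b\,\uu^b\quad(a_b\in A),\qquad\qquad
\tilde a=\sum_b a_b\,\cc^b\,\x^{W(\uu^b)}\in R .
\end{equation}
No two summands of $\tilde a$ have an exponent in common. Thus the exponents of $\tilde a$ are exactly the weights of the monomials of $a$.

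\begin{Def}
A \emph{candidate} is a polynomial $u=z_t+h\in A[z]$ with $\deg h<N$. Expand
\begin{equation}\label{expansion}
f=u^e+a_1u^{e-1}+\cdots+a_e,\qquad \deg a_i<N,
\end{equation}
and put $f_u(U)=U^e+\tilde a_1U^{e-1}+\cdots+\tilde a_e$. The \emph{weighted polyhedron} is
\[
\Delta(u)=\Delta_\x(u)=\text{the convex hull of }\bigcup_{i=1}^e\tfrac1i\,\NP(\tilde a_i).
\]
The \emph{initial polynomial} at a vertex $v$ is the monic polynomial $F_v\in K[U]$ of degree $e$ in which the coefficient of $U^{e-i}$ is that of $\x^{iv}$ in $\tilde a_i$.
\end{Def}

Let $k$ be the order of $v$ modulo $M_t$. Condition $(\bigstar)$ consists of three requirements:
\begin{itemize}
\item[$(\star0)$] $k$ divides $e$, and $F_v=(U^k-c^k)^{e/k}$ for some $c\in K^\times$;
\item[$(\star1)$] $v>\beta$;
\item[$(\star2)$] $v\notin M_t$, that is, $k>1$.
\end{itemize}

\begin{Constr}\label{constr}
Coordinates are \emph{admissible} if they agree with those of the previous cycle at all indices in $I(\beta)$; for $t=0$ there is no restriction. Among the pairs $(\x,u)$ of admissible coordinates and a candidate, choose a \emph{minimal pair}, that is, one for which $\Delta_\x(u)$ is minimal under inclusion.

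If $\Delta_\x(u)$ is empty, stop with $\kappa=(v_1;\ldots;v_t;\infty)$. If it has exactly one vertex $v$ and $(\bigstar)$ holds, complete the cycle by setting
\[
v_{t+1}=v,\qquad n_{t+1}=k,\qquad u_t=u,\qquad c_t=c,\qquad z_{t+1}=u^k-\rho\,m .
\]
Here $m$ is the reduced monomial of weight $kv$, which occurs in $a_k$ by $(\star0)$, and $\rho\in K^\times$ is defined by $\rho\,\tilde m=c^k\x^{kv}$. In all other cases, stop with $\kappa=(v_1;\ldots;v_t;-1)$.

The process is finite, since each cycle replaces $e$ by $e/k$. A complete sequence of choices is called a \emph{run}.
\end{Constr}

\begin{Rk}
In the language of \cite{MS}, the ring $R_t$ is $A[z]$, the reduced representative of $f$ is \eqref{expansion}, and the $x_i$ with $i\in I(\beta)$ are the variables that occur in the earlier binomials. In the first cycle $(\bigstar)$ is not tested there, because it is known to hold.

Condition $(\star0)$ says that the weighted initial form of $f$ is a power of one binomial modulo the earlier binomials. Indeed, these binomials rewrite every monomial as a multiple of a reduced one, so they generate the kernel of the substitution $u_j\mapsto c_j\x^{v_{j+1}}$, the $u_j$ being treated as indeterminates. In the proof of \cite[Proposition 3.3]{MS} this substitution is written without the constants $c_j$; they are needed when some $\rho\neq1$.
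\end{Rk}

\begin{Lem}\label{coords}
Suppose that $\Delta_\x(u)$ has a single vertex $v$. If $\y$ are coordinates with $y_l=x_l$ for all $l\in I(v)$, then $\Delta_\y(u)=\Delta_\x(u)$, with the same $F_v$.
\end{Lem}

\begin{proof}
The inclusion $\Delta(u)\subseteq v+\orth$ says that the coefficient of each $\uu^b$ in each $a_i$ is divisible by a certain monomial in the $x_l$, $l\in I(v)$. The constant terms of the quotients determine $F_v$, and the inclusion is an equality if and only if $F_v\neq U^e$. The other coordinates play no role in this description.
\end{proof}

By $(\star1)$ we have $I(v_j)\subseteq I(\beta)$ for $j\leq t$. So the polyhedra and initial polynomials of the completed cycles are the same in all admissible coordinates, and what follows applies in any of them.

\section{Charts and the main theorem}

Here is the precise form of the theorem.

\begin{Thm}\label{main}
Let $f\in A[z]$ be an irreducible Weierstrass polynomial.
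\begin{enumerate}
\item If $f$ is quasi-ordinary, then minimal pairs exist in each cycle, and every run ends with $\infty$.
\item If some run ends with $\infty$, then $f$ is quasi-ordinary in the last coordinates of that run.
\end{enumerate}
The same holds if the coordinates are kept fixed, both in the construction and in the meaning of ``quasi-ordinary''.
\end{Thm}

Suppose that $t$ cycles have been completed. We do not assume that $f$ is quasi-ordinary until Proposition \ref{onevertex}. Let $S=R[[T]]$, and write $\overline P\in K[[T]]$ for the reduction of $P\in S$ modulo $\mm S$.

\begin{Def}
A \emph{chart} is an $A$-algebra homomorphism $\phi\colon A[z]\to S$, $z\mapsto\xi(T)$, such that
\begin{itemize}
\item[(C1)] $\phi(u_j)=c_j\x^{v_{j+1}}\epsilon_j$ for $j<t$, where $\epsilon_j\in S$ has constant term $1$;
\item[(C2)] $\phi(f)=\x^{e\beta}P$ and $\phi(z_t)=\x^\beta Q$, where $P,Q\in S$, $\overline P\sim T^e$ and $\overline Q\sim T$.
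\end{itemize}
A candidate $u$ is a \emph{parameter} of the chart if $\phi(u)=\x^\beta H$ with $H\in S$ and $\overline H\sim T$.
\end{Def}

If $u$ is a parameter, the formal inverse function theorem gives an $R$-automorphism of $S$ that takes $H$ to $T$. Composing $\phi$ with it gives a chart with the same parameters and with $\phi(u)=\x^\beta T$. We call this \emph{normalizing at $u$}. Note also that, for $a$ as in \eqref{tilde}, property (C1) gives
\begin{equation}\label{phia}
\phi(a)=\sum_b a_b\,\cc^b\,\x^{W(\uu^b)}\,\epsilon_0^{b_0}\cdots\epsilon_{t-1}^{b_{t-1}} .
\end{equation}

\begin{Lem}\label{param}
If $\Delta(u)$ has a single vertex $v$ and $v>\beta$, then $u$ is a parameter of every chart.
\end{Lem}

\begin{proof}
By \eqref{phia} we have $\phi(a_i)=\x^{i\beta}B_i$ with $B_i\in\mm S$. By \eqref{expansion}, the fraction $H=\x^{-\beta}\phi(u)$ satisfies $H^e+B_1H^{e-1}+\cdots+B_e=P$. As $S$ is normal, $H\in S$. Reducing modulo $\mm S$ gives $\overline H^{\,e}=\overline P\sim T^e$.
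\end{proof}

\begin{Prop}\label{chart}
After any number of completed cycles there is a chart.
\end{Prop}

\begin{proof}
For $t=0$ take $\xi=T$; then (C2) holds because $f$ is a Weierstrass polynomial. Suppose that we have a chart after $t$ cycles, and that the next cycle is completed with $u,v,k,c$. By Lemma \ref{param} we may normalize at $u$. Let $\psi$ be the composition of $\phi$ with the substitution
\begin{equation}\label{newton}
T\longmapsto\x^{v-\beta}(c+T),
\end{equation}
which is defined because $\x^{v-\beta}\in\mm$. Then $\psi(u)=\x^v(c+T)$, and each $\epsilon_j$ becomes congruent to $1$ modulo $\mm S$. This proves (C1). By \eqref{expansion} and \eqref{phia} we have, in $S$ and modulo $\mm S$,
\begin{align*}
\x^{-kv}\psi(z_{t+1})&\equiv(c+T)^k-c^k,\\
\x^{-ev}\psi(f)&\equiv F_v(c+T)=\big((c+T)^k-c^k\big)^{e/k}.
\end{align*}
Since $(c+T)^k-c^k\sim T$, this is (C2) for the new values $kv$ of $\beta$ and $e/k$ of $e$.
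\end{proof}

\begin{Ex}
Let $f=(z^2-x_1^3)^2-x_1^5x_2z$. The first cycle gives $u_0=z$, $v_1=(\frac32,0)$ and $z_1=z^2-x_1^3$. The chart normalized at $z_1$ is $\xi=x_1^{3/2}\sqrt{1+T}$, and
\[
\phi(z_1)=x_1^3T,\qquad \phi(f)=(x_1^3T)^2-x_1^{13/2}x_2\sqrt{1+T}.
\]
The next vertex $v_2=(\frac{13}4,\frac12)$ can be read from the ordinary Newton polyhedron of $\phi(f)$. The following lemma shows that this is always so.
\end{Ex}

From now on we fix a chart.

\begin{Lem}\label{initial}
Normalize at a parameter $w$, and let $p=\sum p_iw^i\in A[z]$ with $\deg p_i<N$. Then $\phi(p)$ and $\sum\tilde p_i\,(\x^\beta T)^i$ have the same initial form for all positive orders of $\x$ and $T$, and hence the same Newton polyhedron. In particular, this holds for $\phi(f)$ and $f_w(\x^\beta T)$.
\end{Lem}

\begin{proof}
By \eqref{tilde}, the second series is a finite sum, indexed by $(i,b)$, of series no two of which have an exponent in common. By \eqref{phia}, $\phi(p)$ is obtained by multiplying each summand by a series with constant term $1$. The initial forms of the summands do not change, and they cannot cancel.
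\end{proof}

\begin{Lem}\label{approx}
There is a parameter $w$, independent of the chart and of the admissible coordinates, whose expansion \eqref{expansion} has $a_1=0$. It satisfies $\Delta(w)\subseteq\Delta(u)$ for every candidate $u$.
\end{Lem}

\begin{proof}
Let $w$ be any parameter, and normalize at $w$. By (C2), every point $(\alpha,j)$ of $\NP(\phi(f))$ with $j<e$ has $\alpha>e\beta$. So Lemma \ref{initial} shows that
\begin{equation}\label{above}
\text{every exponent of $\tilde a_i$ is $>i\beta$,}\qquad i=1,\ldots,e.
\end{equation}
Hence $\phi(a_1)\in\x^\beta\mm S$, and $w+a_1/e$ is again a parameter. If $a_1\neq0$, the binomial formula gives
\[
\deg\big(f-(w+a_1/e)^e\big)<(e-1)N+\deg a_1=\deg(f-w^e).
\]
Starting from $z_t$ and repeating this step, we therefore reach $a_1=0$. The iteration refers neither to the chart nor to the coordinates.

Normalize at the resulting $w$, and suppose that $\Delta(w)\not\subseteq\Delta(u)$. Choose a linear form $\omega$ with positive coefficients whose minimum $\delta$ on $\Delta(w)$ is smaller than all its values on $\Delta(u)$. Put $\ord\x^\alpha=\omega(\alpha)$ and $\ord T=\delta-\omega(\beta)$, which is positive by \eqref{above}. Writing $u=w+h$, we have $\ini\phi(u)=\ini(\x^\beta T+\tilde h)$. This form has order at most $\delta$, and degree at most $1$ in $T$. In the expansion of $f$ in powers of $u$, the image of the coefficient of $u^{e-i}$ has order greater than $i\delta$ for $i\geq1$. Hence
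\[
(\ini\phi(u))^e=\ini\phi(f)=\ini f_w(\x^\beta T).
\]
By the choice of $\delta$, the right side involves $T^e$ and some lower power of $T$. It does not involve $T^{e-1}$. In characteristic zero this is impossible for the $e$-th power of a polynomial of degree at most $1$.
\end{proof}

\begin{Prop}\label{onevertex}
Let $f$ be quasi-ordinary in the admissible coordinates $\x$, let $e>1$, and let $w$ be any parameter. Then $(\star0)$ and $(\star1)$ hold at every vertex of $\Delta(w)$. If $a_1=0$, there is exactly one vertex, and it also satisfies $(\star2)$.
\end{Prop}

\begin{proof}
Normalize at $w$. By (C2) and Weierstrass preparation,
\begin{equation}\label{prepared}
\phi(f)\sim\x^{e\beta}\prod_{i=1}^e(T-\tau_i),
\end{equation}
where the $\tau_i$ lie in the maximal ideal of a complete local domain that is finite over $R$. Each $\zeta_i=\xi(\tau_i)$ is a root of $f$, so $\zeta_i\in R$ by Theorem \ref{AJ}. Thus
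\[
\eta_i:=w(\zeta_i)=\x^\beta\tau_i
\]
lies in $R$, and $\tau_i\in\mm$ by normality. Moreover $\eta_i\neq0$, since $\deg w<n$. These series have two properties.
\begin{itemize}
\item[(a)] \emph{We have $\eta_i=\sigma_i\eta_1$ for some $\sigma_i\in G$ that fixes all $\x^\alpha$ with $\alpha\in M_t$.} Indeed, choose $\sigma_i$ with $\zeta_i=\sigma_i\zeta_1$ by Lemma \ref{conj}. By (C1), both $u_j(\zeta_1)$ and its image $u_j(\zeta_i)$ lie in $c_j\x^{v_{j+1}}(1+\mm)$. So $\sigma_i$ fixes $\x^{v_{j+1}}$ for $j<t$.
\item[(b)] \emph{Every nonzero difference $\eta_i-\eta_j$ is a monomial times a unit.} Indeed, $\tau_i-\tau_j$ divides $\xi(\tau_i)-\xi(\tau_j)=\zeta_i-\zeta_j$, which is nonzero and hence divides the discriminant.
\end{itemize}

By (a), all $\eta_i$ have the same exponents. Give $\x$ any positive orders and put $\ord T=\ord\tau_1$. By Lemma \ref{initial} and \eqref{prepared},
\[
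\ini f_w(\x^\beta T)=\prod_{i=1}^e(\x^\beta T-\ini\eta_i);
\]
there is no constant factor, because $f_w$ is monic. Hence $\ord\tilde a_i\geq i\ord\eta_1$, with equality for $i=e$. As the orders of $\x$ were arbitrary, $\Delta(w)=\NP(\eta_1)$. Taking orders that single out a vertex $v$, we find
\[
F_v=\prod_{i=1}^e(U-\theta_i),
\]
where $\theta_i\neq0$ is the coefficient of $\x^v$ in $\eta_i$.

Condition $(\star1)$ holds because $\tau_1\in\mm$. The power $U^{e-i}$ can occur in $F_v$ only if $iv\in M_t$, that is, if $k\mid i$. Since $F_v(0)\neq0$, it follows that $k\mid e$ and that $F_v$ is a polynomial in $U^k$. By (a), $\theta_i^k=\theta_1^k$ for all $i$. This gives $(\star0)$.

Now let $a_1=0$. Then $\sum\theta_i=0$, so $\theta_i\neq\theta_1$ for some $i$. In particular $k>1$. The exponents of $\eta_i-\eta_1$ lie in $\Delta(w)$ and include the vertex $v$, so $\eta_i-\eta_1\sim\x^v$ by (b). A second vertex $v'$ would likewise give $\eta_j-\eta_1\sim\x^{v'}$ for some $j$. Distinct vertices are incomparable for $\geq$, so both would be minimal exponents of $\eta_i-\eta_j$. This contradicts (b).
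\end{proof}

In fixed coordinates, Theorem \ref{main}(1) follows at once. If $e=1$, the candidate $f$ has an empty polyhedron. If $e>1$, then by Lemma \ref{approx} the minimal candidates $u$ are those with $\Delta(u)=\Delta(w)$, and this polyhedron has a single vertex, which satisfies $(\star1)$ and $(\star2)$. Such a $u$ is a parameter by Lemma \ref{param}, so it satisfies $(\star0)$. It remains to allow changes of coordinates.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume that $t$ cycles have been completed and that $f$ is quasi-ordinary in some admissible coordinates $\y$; for $t=0$ this is the hypothesis. If $e=1$, the run ends with $\infty$. Let $e>1$. We show that minimal pairs exist, that each of them completes the cycle, and that the assumption then holds for $t+1$.

Let $\x$ be any admissible coordinates and $u$ any candidate. Some term in the expansion of $\det(\partial y_i/\partial x_j)(0)$ is nonzero. So, after renumbering the $y_i$ with $i\notin I(\beta)$, the monomial $x_i$ occurs in $y_i$ for every $i$. Let $w$ be as in Lemma \ref{approx}. By Proposition \ref{onevertex}, $\Delta_\y(w)=v+\orth$ and $(\bigstar)$ holds. Since $F_v(0)\neq0$, the coefficient of some $\uu^b$ in $a_e$ is a unit times $\y^\alpha$, where $\alpha+W(\uu^b)=ev$. Its Newton polyhedron in the coordinates $\x$ is $\NP_\x(\y^\alpha)=\orth+\sum_i\alpha_i\,\NP_\x(y_i)$, which contains $\alpha$. Therefore
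\begin{equation}\label{chain}
\Delta_\y(w)=v+\orth\ \subseteq\ \tfrac1e\big(W(\uu^b)+\NP_\x(\y^\alpha)\big)\ \subseteq\ \Delta_\x(w)\ \subseteq\ \Delta_\x(u).
\end{equation}
As $\y$ has only finitely many renumberings, minimal pairs exist.

If $(\x,u)$ is minimal, all inclusions in \eqref{chain} are equalities. So $\Delta_\x(u)$ has the single vertex $v$, which satisfies $(\star1)$ and $(\star2)$. Moreover $\NP_\x(\y^\alpha)=\alpha+\orth$, which forces $x_i\mid y_i$, and hence $y_i\sim x_i$, whenever $\alpha_i>0$. Replace these $y_i$ by $x_i$. Then $f$ is still quasi-ordinary in $\y$, and $\y$ agrees with $\x$ on $I(\alpha)\cup I(\beta)\supseteq I(v)$. By Lemma \ref{coords} we may test $(\star0)$ for $u$ in the coordinates $\y$, where it holds by Lemma \ref{param} and Proposition \ref{onevertex}. The cycle is thus completed, and $\y$ is admissible for the next one.
\end{proof}

\section{Computing the discriminant by using a chart}

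We come to the implication that is proved in \cite{MS} with overweight deformations.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $\Delta_\x(u)$ is empty after $g$ cycles. Then $f=u^e$, and $e=1$ because $f$ is irreducible. Take a chart, by Proposition \ref{chart}. By (C2), $f$ is a parameter, and after normalizing at $f$ we have
\[
f(\xi(T))=\x^\beta T .
\]
So $\zeta=\xi(0)\in R$ is a root of $f$. Differentiating at $T=0$ gives
\begin{equation}\label{chainrule}
f'(\zeta)\,\xi'(0)=\x^\beta .
\end{equation}
By Lemma \ref{conj}, the value of $f'$ at every root divides $\x^\beta$ in $R$. The product of these values is $\pm\disc_zf$. Hence $\disc_zf=\x^\delta\epsilon$ with $\epsilon$ a unit of $R$. As the discriminant lies in $A$ and $\delta$ is one of its exponents, $\delta\in\IZ^d_{\geq0}$ and $\epsilon$ is a unit of $A$.
\end{proof}

The same chart gives the exponent of the discriminant. It also recovers the fact that $\kappa$ provides generators of the semigroup of $f$ \cite[Proposition 4.7]{MS}. Up to the factor $n$ that comes from using resultants, the semigroup defined in \cite{GP2} is the set $\Gamma$ of vertices of the Newton polyhedra of the nonzero elements of $A[\zeta]$.

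\begin{Cor}
If $\kappa=(v_1;\ldots;v_g;\infty)$, then, in the last coordinates of the run,
\[
\disc_zf\sim\x^{\,n\sum_j(n_j-1)v_j},\qquad
\Gamma=\IZ^d_{\geq0}+\IZ_{\geq0}v_1+\cdots+\IZ_{\geq0}v_g .
\]
\end{Cor}

\begin{proof}
We start with $\xi'=1$. Normalizing preserves a relation $\xi'\sim\x^\lambda$, and \eqref{newton} adds $v-\beta$ to $\lambda$. So in the end $\lambda=\sum_{j\leq g}v_j-\sum_{j<g}n_jv_j$, and \eqref{chainrule} gives the first formula.

Every element of $A[\zeta]$ is $a(\zeta)$ with $\deg a<n$. Putting $T=0$ in \eqref{phia} and arguing as in Lemma \ref{initial}, we get $\NP(a(\zeta))=\NP(\tilde a)$, whose vertices are weights of monomials. Conversely, by (C1) the value at $\zeta$ of any monomial $m$ in $\x,u_0,\ldots,u_{g-1}$ is $\x^{W(m)}$ times a unit.
\end{proof}

\begin{thebibliography}{ACLM}

\bibitem[Ab]{Ab} S.~S.~Abhyankar, \emph{On the ramification of algebraic functions}, Amer. J. Math. \textbf{77} (1955), 575--592.

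\bibitem[AM]{AM} S.~S.~Abhyankar and T.~T.~Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I}, J. Reine Angew. Math. \textbf{260} (1973), 47--83.

\bibitem[ACLM]{ACLM} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo and A.~Melle Hern\'andez, \emph{Quasi-ordinary singularities and Newton trees}, Mosc. Math. J. \textbf{13} (2013); arXiv:1203.1704.

\bibitem[As]{As} A.~Assi, \emph{Irreducibility criterion for quasi-ordinary polynomials}, arXiv:0904.4413.

\bibitem[GP1]{GP1} P.~D.~Gonz\'alez P\'erez, \emph{Toric embedded resolutions of quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier \textbf{53} (2003), 1819--1881.

\bibitem[GP2]{GP2} P.~D.~Gonz\'alez P\'erez, \emph{The semigroup of a quasi-ordinary hypersurface}, J. Inst. Math. Jussieu \textbf{2} (2003), 383--399.

\bibitem[GP3]{GP3} P.~D.~Gonz\'alez P\'erez, \emph{Approximate roots, toric resolutions and deformations of a plane branch}, arXiv:0808.0158.

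\bibitem[GH]{GH} J.~Gwo\'zdziewicz and B.~Hejmej, \emph{On Abhyankar's irreducibility criterion for quasi-ordinary polynomials}, arXiv:1804.05366.

\bibitem[J]{J} H.~W.~E.~Jung, \emph{Darstellung der Funktionen eines algebraischen K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer Stelle $x=a$, $y=b$}, J. Reine Angew. Math. \textbf{133} (1908), 289--314.

\bibitem[MS]{MS} H.~Mourtada and B.~Schober, \emph{A polyhedral characterization of quasi-ordinary singularities}, Mosc. Math. J. \textbf{18} (2018); arXiv:1512.07507.

\bibitem[MS2]{MS2} H.~Mourtada and B.~Schober, \emph{Teissier singularities}, arXiv:2502.01239.

\bibitem[PR]{PR} A.~Parusi\'nski and G.~Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra \textbf{365} (2012), 29--41.

\bibitem[PW]{PW} A.~Poteaux and M.~Weimann, \emph{A quasi-linear irreducibility test in $\mathbb{K}[[x]][y]$}, arXiv:1911.03551.

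\end{thebibliography}

\end{document}
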